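\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
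\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{Existence and non-existence of subwavelength Bloch waves\\ in time-modulated high-contrast resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crystals of time-modulated resonators with a high contrast $\delta\ll1$ are usually described by a finite system of Hill equations built from the capacitance matrix. We determine how this system is related to the wave equation. The main result shows that the monodromy operator is similar to the direct sum of a finite matrix and a unitary operator, up to any power of $\delta$ and uniformly over the Brillouin zone. As a consequence, every complex quasifrequency of the Hill system gives an exact Bloch solution. In the simple case the error is $O(\delta^{3/2})$, which is optimal, and there is an expansion to all orders. For real quasifrequencies the analogous existence statement is false, already for one resonator with a sinusoidal modulation. We also correct the way in which the density enters the Hill system.
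\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC2020):} 35L05, 35B10, 35C20, 47A55.

\section{Introduction}

Materials whose parameters vary periodically in time can convert frequencies, amplify waves and break reciprocity. Amplified waves show up in the band structure as complex quasifrequencies, and the momenta at which all quasifrequencies are complex form the $k$-gaps. High-contrast resonators bring these effects to scales far below the wavelength. If the density contrast is $\delta\ll1$, a crystal with $N$ resonators per cell has $N$ bands at frequencies $O(\delta^{1/2})$ \cite{AFLYZ}, and these respond strongly to a modulation of comparable frequency.

The mathematical study of this regime was started by Ammari and Hiltunen \cite{AH}. Their main theorem \cite[Theorem 4.2]{AH} states that, for nonzero quasimomentum and modulations with finite Fourier series, the subwavelength quasifrequencies agree to leading order with those of $N$ coupled Hill equations. This system has been used to study non-reciprocity and gaps \cite{ACH,ACZ}. In one dimension, Ammari, Cao, Hiltunen and Rueff derived a Hill system in which the density modulation does not appear \cite{ACHR1}, and added a radiative correction for finite chains \cite{ACHR2}. These derivations begin with a Bloch solution that is assumed to exist.

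Existence is a real issue. The monodromy operator of a wave equation is neither compact nor unitary, and infinitely many high frequencies are folded into the same Brillouin zone as the subwavelength ones. Nick, Hiptmair and Ammari \cite{NHA} point out that, for general time-periodic coefficients, Bloch solutions are only known to exist after discretization in space. Growing solutions have been found in other settings, namely for compactly supported potentials \cite{CPR} and for one resonator under a fast, specially tuned modulation \cite{FA}. For Schr\"odinger equations, results are known on approximate gaps \cite{SW}, and Hone, Ketzmerick and Kohn \cite{HKK} argued heuristically that weak avoided crossings make exact Floquet states very irregular.

The natural conjecture is that, for small $\delta$, the subwavelength quasifrequencies are in one-to-one correspondence with the $2N$ quasifrequencies of the Hill system. We prove that this holds off the real axis, for waves of finite action, and that it fails on the real axis. Both the modulation amplitude and the quasimomentum are arbitrary in the positive results.
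\begin{itemize}
\item The monodromy operator is similar to $W_n\oplus\cU+O(\delta^{n+1})$ for every $n$, where $W_n$ is a $2N\times2N$ matrix and $\cU$ is unitary (Theorem~\ref{thm:main}).
\item Every subwavelength quasifrequency is close to one of the Hill system (Theorem~\ref{thm:nec}). Conversely, every complex quasifrequency of the Hill system persists with its multiplicity (Theorem~\ref{thm:exist}). For simple ones the error is $O(\delta^{3/2})$, and this is optimal.
\item There is a sinusoidal modulation whose Hill system has simple real quasifrequencies, but for which no subwavelength Bloch waves exist along a sequence $\delta\to0$ (Theorem~\ref{thm:counter}). The Hill system nevertheless governs the waves for longer than any power of $1/\delta$ (Proposition~\ref{prop:stable}).
\end{itemize}
The Hill system in these statements is the analogue of the one in \cite{ACHR1}. It differs from that of \cite{AH} when the densities are modulated differently, and in that case the latter is incorrect in general (Remark~\ref{rmk:rho}).

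Several of the tools are classical. We use the variational splitting of the static theory (compare \cite{FCA}), the indefinite form of Krein's stability theory \cite{YS}, and the resolvent construction of adiabatic invariants due to Nenciu \cite{Nenciu} and Sj\"ostrand \cite{Sj}. That the spectrum of a hyperbolic monodromy operator depends on the Sobolev index goes back to Cooper and Koch \cite{CK}. The counterexample makes rigorous, for one family of crossings, the mechanism described in \cite{HKK}.

Section~\ref{sec:setting} introduces the equation and the function spaces. The monodromy operator is decomposed in Section~\ref{sec:cap}, and the consequences for the quasifrequencies are drawn in Section~\ref{sec:quasi}. Section~\ref{sec:counter} contains the counterexample.

\section{Problem setting and preliminary theory}\label{sec:setting}

\subsection{Problem setting}

Let $Y$ be the unit cell of a lattice in $\R^d$. The resonators $D_1,\dots,D_N$ are connected Lipschitz domains whose closures are disjoint and lie in the interior of $Y$. Put $D=\bigcup_iD_i$ and $E=Y\setminus\overline D$. For a quasimomentum $\alpha$, which may be $0$, let $H^1_\alpha$ consist of the restrictions to $Y$ of $\alpha$-quasiperiodic $H^1_{\mathrm{loc}}$ functions. We consider $\alpha$-quasiperiodic solutions of
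\begin{equation}\label{eq:wave}
\p_t\big(\kappa^{-1}\p_tu\big)-\nabla\cdot\big(\rho^{-1}\nabla u\big)=0,\qquad
(\kappa,\rho)=\begin{cases}(\kappa_0,\rho_0)&\text{in }E,\\ (\kappa_\rr\kappa_i(\eps t),\rho_\rr\rho_i(\eps t))&\text{in }D_i.\end{cases}
\end{equation}
Here $\delta=\rho_\rr/\rho_0$ is small, $\eps=\delta^{1/2}$, and the speeds $v_0=(\kappa_0/\rho_0)^{1/2}$ and $v_\rr=(\kappa_\rr/\rho_\rr)^{1/2}$ are fixed. The functions $\kappa_i,\rho_i$ are smooth, positive, independent of $\delta$, and have period $T=2\pi/\Omega_0$. The modulation frequency is therefore $\Omega=\eps\Omega_0$. We work in the slow time $s=\eps t$, and a prime denotes $\p_s$.

Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ are independent of $\delta$ and of times in a fixed bounded interval. In Sections~\ref{sec:setting} and~\ref{sec:cap} they are also independent of $\alpha$. With
\begin{align*}
a_s(u,\varphi)&=\sum_i\frac1{\rho_i(s)}\int_{D_i}\nabla u\cdot\nabla\overline\varphi, & a_E(u,\varphi)&=\int_E\nabla u\cdot\nabla\overline\varphi,\\
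b_s(u,\varphi)&=\sum_i\frac1{v_\rr^2\kappa_i(s)}\int_{D_i}u\overline\varphi, & b_E(u,\varphi)&=\frac1{v_0^2}\int_Eu\overline\varphi,
\end{align*}
the weak form of \eqref{eq:wave} is
\begin{equation}\label{eq:weak}
a_s(u,\varphi)+\delta a_E(u,\varphi)+\delta\big(b_s(u',\varphi)\big)'+\delta^2b_E(u'',\varphi)=0,\qquad\varphi\in H^1_\alpha.
\end{equation}

\subsection{Floquet--Bloch theory and the monodromy operator}

Let $\cH$ be $L^2(Y)$ with the inner product $\la u,\varphi\ra=\int_Du\overline\varphi+\delta\int_Eu\overline\varphi$ and norm $\|\cdot\|$. Let $\cV$ be $H^1_\alpha$ with $\|u\|_\cV^2=\|u\|^2+\|\nabla u\|^2$, so that $\cV\subset\cH\subset\cV'$. The forms $b_s+\delta b_E$ and $a_s+\delta a_E$ define operators $M(s):\cH\to\cH$ and $K(s):\cV\to\cV'$. In terms of $z=(u,p)$ with $p=\eps Mu'$, equation \eqref{eq:weak} reads
\[
\eps z'=\iu L(s)z,\qquad L(u,p)=(-\iu M^{-1}p,\ \iu Ku).
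\]
We use the spaces
\[
X_1=\cV\times\cH,\qquad X_0=\cH\times\cV',\qquad X_\theta=[X_0,X_1]_\theta,\qquad X=X_{1/2}.
\]
Elements of $X_1$ have \emph{finite energy}, and we say that elements of $X$ have \emph{finite action}. The operator $L:X_1\to X_0$ and its $s$-derivatives are uniformly bounded. The Hermitian form
\[
[z,\tilde z]=\iu\big(\la u,\tilde p\ra-\la p,\tilde u\ra\big)
\]
identifies $X_0$ with the dual of $X_1$, and $L$ is symmetric for it.

We use the standard variational theory \cite[Chapter XVIII, \S5]{DL}. For data in $X_1$ and a continuous source in $\{0\}\times\cH$, there is a unique solution in $C(\R;X_1)\cap C^1(\R;X_0)$. Without a source, the energy $\cE=\la Ku,u\ra+\la M^{-1}p,p\ra$ satisfies
\begin{equation}\label{eq:energy}
\cE'=\la K'u,u\ra+\la(M^{-1})'p,p\ra .
\end{equation}
By Gronwall's inequality, both $\cE$ and $\cE+\delta\|u\|^2$ change by at most a bounded factor over a period. The propagator $U(s,s')$ preserves $[\cdot,\cdot]$. By duality and interpolation it acts on each $X_\theta$, with
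\begin{equation}\label{eq:Ubound}
\|U(s,s')\|_{X_\theta\to X_\theta}\lesssim\eps^{-1},\qquad0\le\theta\le1.
\end{equation}
The same argument shows that the \emph{monodromy operator} $U=U(T,0)$ and its inverse have spectral radius $O(1)$.

For data in $X_0$, the identity $u=(K+M)^{-1}(Mu-\delta(Mu')')$ shows that $u$ is an $H^1_\alpha$-valued distribution in $s$ solving \eqref{eq:weak}. Moreover,
\begin{equation}\label{eq:obs}
\|z(s)\|_{X_0}\lesssim\|u\|_{L^2((0,T)\times Y)},\qquad0\le s\le T.
\end{equation}
Indeed, let $\tilde z$ be a finite-energy solution and let $\psi\in C_c^\infty(0,T)$ be real with integral $1$. Integration by parts gives $[z,\tilde z]=\iu\int\la u,2\psi\tilde p+\eps(\psi M)'\tilde u\ra\dd s$. The bound on $\cE+\delta\|u\|^2$, applied to $\tilde z$, then yields \eqref{eq:obs}.

A \emph{Bloch solution} is a nonzero solution with $z(0)\in X_0$ and $Uz(0)=\mu z(0)$. We write $\mu=e^{\iu\nu T}$ with $-\Omega_0/2\le\Re\nu<\Omega_0/2$, so that $\nu=O(1)$, and call $\omega=\eps\nu$ the quasifrequency. Then
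\[
u=e^{\iu\nu s}\sum_{k\in\Z}\hat u_ke^{\iu k\Omega_0s},
\]
where the $\hat u_k\in H^1_\alpha$ solve the coupled Helmholtz equations of \cite[Section 4.1]{AH}.

\begin{defn}\label{def:sub}
A family of Bloch solutions, indexed by a set of values of $\delta$ accumulating at $0$, is \emph{subwavelength} if there are integers $k_\delta$ with $\eps k_\delta\to0$ and
\[
\sum_{|k|>k_\delta}\|\hat u_k\|^2_{L^2(Y)}=o(1)\sum_{k\in\Z}\|\hat u_k\|_{L^2(Y)}^2 .
\]
\end{defn}

In \cite[Definition 2.1]{AH}, the tail is required to be small in $\ell^1$ and $u$ to be continuous in $\delta$. With the normalization $\|\hat u_0\|_{H^1(Y)}=1$ used there, that definition implies ours, because $\|\hat u_0\|_{H^1(Y)}\lesssim\|u\|_{L^2((0,T)\times Y)}$ by \eqref{eq:LS1} below. Our non-existence result uses the weaker definition. Our existence result gives the $\ell^1$ condition, and also continuity for simple quasifrequencies.

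\subsection{Capacitance matrix and the instantaneous spectrum}

Let $V_j\in H^1_\alpha$ equal $1$ on $D_j$, vanish on the other resonators, and be harmonic outside the resonators. Write $Vc=\sum_jc_jV_j$, and set
\[
C^\alpha_{ij}=a_E(V_j,V_i),\qquad\cM(s)=\operatorname{diag}\Big(\frac{|D_i|}{v_\rr^2\kappa_i(s)}\Big).
\]
For $\alpha\ne0$, Green's formula shows that $C^\alpha$ is the capacitance matrix of \cite{AH}. By the \emph{Hill system} we mean
\begin{equation}\label{eq:hill}
(\cM c')'+C^\alpha c=0 .
\end{equation}

Let $H_E\subset H^1_\alpha$ consist of the functions vanishing on $D$. Let $H_D$ consist of those which are harmonic outside the resonators and have mean zero on each $D_i$. Every $u\in H^1_\alpha$ splits uniquely as
\begin{equation}\label{eq:split}
u=Vc+w+h,\qquad w\in H_D,\quad h\in H_E,
\end{equation}
where $c=c(u)$ is the vector of the means of $u$ over the $D_i$. The extension theorem and Poincar\'e's inequality give $\|u\|_{H^1(Y)}\simeq|c|+\|\nabla w\|_{L^2(D)}+\|\nabla h\|_{L^2(E)}$. Also, $H_E$ is $a_E$-orthogonal to the other two summands.

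For fixed $s$, let $0\le\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $K\phi=\lambda M\phi$, with $M$-orthonormal eigenfunctions $\phi_j$. On the span of the $V_i$ the Rayleigh quotient is $O(\delta)$. If $c(u)=0$, Poincar\'e's inequality on each $D_i$ and on $Y$ gives $\|u\|^2\lesssim\la Ku,u\ra$. By the min-max principle there is a constant $g>0$ such that
\begin{equation}\label{eq:gap}
\lambda_N\lesssim\delta,\qquad\lambda_{N+1}\ge4g^2 .
\end{equation}
In the coordinates $u=\sum u_j\phi_j$, $p=\sum p_jM\phi_j$, the operator $L$ acts by the blocks $(u_j,p_j)\mapsto(-\iu p_j,\iu\lambda_ju_j)$, whose eigenvalues are $\pm\lambda_j^{1/2}$. Furthermore,
\begin{equation}\label{eq:norms}
\|z\|^2_{X_\theta}\simeq\sum_j(1+\lambda_j)^\theta|u_j|^2+(1+\lambda_j)^{\theta-1}|p_j|^2,\qquad[z,z]=\iu\sum_j(u_j\overline{p_j}-p_j\overline{u_j}).
\end{equation}
In particular, $[\cdot,\cdot]$ is bounded on $X\times X$.

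\section{Capacitance matrix formulation of the monodromy operator}\label{sec:cap}

We first construct a $2N$-dimensional space of slowly varying approximate solutions. We then show that a positive quantity, the wave action, is almost conserved on a complementary space. Fix a large integer $P$. The symbol $\cO$ stands for any quantity of norm $\lesssim\eps^{P-P_0}$, where $P_0$ is an absolute constant that may change from line to line.

\subsection{Slow solutions}

We insert \eqref{eq:split} into \eqref{eq:weak} and test with $H_E$, $H_D$ and the $V_i$. This gives the equivalent system
\begin{align}
a_E(h,\varphi)&=-\delta b_E(u'',\varphi), &&\varphi\in H_E,\notag\\
(a_s+\delta a_E)(w,\varphi)&=-\delta\big[a_E(Vc,\varphi)+(b_s(u',\varphi))'+\delta b_E(u'',\varphi)\big],&&\varphi\in H_D,\label{eq:w}\\
\big((\cM c')'+C^\alpha c\big)_i&=-a_E(w,V_i)-\delta b_E(u'',V_i),&&1\le i\le N.\label{eq:LS2}
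\end{align}
The forms on the left of the first two equations are uniformly coercive for $0\le\delta\le1$. By the Lax--Milgram lemma and Leibniz' rule, these two equations are equivalent to
\begin{equation}\label{eq:LS1}
u-Vc=\delta\sum_{l=0}^2\p_s^l\big(B_l(s,\delta)u\big).
\end{equation}
The operators $B_l:L^2(Y)\to H_D\oplus H_E$ are periodic in $s$ and smooth in $(s,\delta)$ up to $\delta=0$, with all derivatives bounded uniformly in $\alpha$.

We look for formal solutions $u=\Phi(s)y(s)$, where $y=(c,q)\in\C^{2N}$ satisfies $y'=\cA(s)y$ and
\[
\Phi y=Vc+\sum_{j\ge1}\delta^j\Phi_j(s)y,\qquad\cA=\sum_{j\ge0}\delta^j\cA_j(s).
\]
The $\Phi_j$ take values in $H_D\oplus H_E$, and the first block row of $\cA$ is $(0,I)$, so that $q=c'$. On expressions $\Psi(s)y(s)$, the derivative acts by $\cD\Psi=\Psi'+\Psi\cA$. The coefficient of $\delta^j$ in \eqref{eq:LS1} determines $\Phi_j$ from the $\Phi_l$ and $\cA_l$ with $l<j$. Since $\cM$ is invertible, the coefficient of $\delta^j$ in \eqref{eq:LS2} then determines the second block row of $\cA_j$. All these coefficients are smooth, periodic and independent of $\delta$.

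Let $W_n(s)$ be the fundamental matrix of
\begin{equation}\label{eq:hilln}
y'=(\cA_0+\delta\cA_1+\dots+\delta^n\cA_n)y,
\end{equation}
and put $W_n=W_n(T)$. For $n=0$ this is the Hill system \eqref{eq:hill}.

The next term is explicit. Let $w_j\in H_D$ solve $\int_D\nabla w_j\cdot\nabla\overline\varphi=a_E(V_j,\varphi)$ for all $\varphi\in H_D$. Since $b_s(Vc',\varphi)=0$ for such $\varphi$, equation \eqref{eq:w} gives $w=-\delta\rho_l\sum_jc_jw_j+O(\delta^2)$ on $D_l$. Up to $O(\delta^2)$, the system \eqref{eq:hilln} with $n=1$ is therefore
\begin{equation}\label{eq:hill1}
\big((\cM+\delta\cM^E)c'\big)'+\Big(C^\alpha-\delta\sum_{l=1}^N\rho_l(s)Q^{l}\Big)c=0,\qquad\cM^E_{ij}=b_E(V_j,V_i),\quad Q^l_{ij}=\int_{D_l}\nabla w_j\cdot\nabla\overline{w_i}.
\end{equation}

\begin{lem}\label{lem:slow}
There are smooth periodic maps $Z(s):\C^{2N}\to X_1$ such that, in $X_1$,
\begin{equation}\label{eq:inter}
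U(s,s')Z(s')=Z(s)W_P(s)W_P(s')^{-1}+\cO .
\end{equation}
For $y=(c,q)$ we have $Z(s)y=(Vc+r_1,\ \eps M(Vq+r_2))$, where $r_1$, $r_2$ and their $s$-derivatives are $O(\delta|y|)$ in $H^1(Y)$.
\end{lem}
\begin{proof}
Truncate $\Phi$ and $\cA$ after order $P$. Then \eqref{eq:LS1} and \eqref{eq:LS2} hold up to $O(\delta^{P+1})$. As $\|\varphi\|_{H^1(Y)}\le\eps^{-1}\|\varphi\|_\cV$, the residual $f=\delta\cD(M\cD\Phi)+K\Phi$ and its derivatives are $O(\eps^{2P+1})$ in $\cV'$.

Put $f_1=(K+M)^{-1}f$ and replace $\Phi$ by $\Phi-f_1$. The new residual is $Mf_1-\delta\cD(M\cD f_1)$, which is $O(\eps^{2P+1})$ in $\cH$. Set $Z=(\Phi,\eps M\cD\Phi)$. Duhamel's formula and \eqref{eq:Ubound} give \eqref{eq:inter}, and the form of $Z$ follows from that of $\Phi$.
\end{proof}

By Lemma~\ref{lem:slow},
\begin{equation}\label{eq:Zhat}
Z(s)(c,q/\eps)=(Vc,MVq)+O\big(\eps(|c|+|q|)\big)\quad\text{in }X_1,
\end{equation}
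and
\begin{equation}\label{eq:gram}
[Zy,Z\tilde y]=\eps\big(\tilde y^*\Gamma y+O(\delta|y||\tilde y|)\big),\qquad\Gamma=\iu\begin{pmatrix}0&-\cM\\ \cM&0\end{pmatrix}.
\end{equation}
In the coordinates of \eqref{eq:Zhat}, the Gram matrix is $\Gamma+O(\eps)$. Hence the $[\cdot,\cdot]$-orthogonal projection $\Pi(s)$ onto the range of $Z(s)$ exists and is uniformly bounded from $X_0$ to $X_1$. We write $\Pi=ZZ^\dagger$, where $Z^\dagger:X_0\to\C^{2N}$ has norm $O(\eps^{-1})$.

\begin{lem}\label{lem:proj}
As operators from $X_0$ to $X_1$,
\begin{equation}\label{eq:offdiag}
(1-\Pi(s))U(s,s')\Pi(s')=\cO,\qquad\Pi(s)U(s,s')(1-\Pi(s'))=\cO .
\end{equation}
If $\Pi(s)z=0$, then
\begin{equation}\label{eq:low}
|c(u)|+\sum_{j\le N}(|u_j|+|p_j|)\lesssim\eps\|z\|_{X_0}.
\end{equation}
\end{lem}
\begin{proof}
The first estimate in \eqref{eq:offdiag} follows from \eqref{eq:inter}. The second is its adjoint for $[\cdot,\cdot]$, with $s$ and $s'$ exchanged.

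Since $\la KV_i,V_i\ra\lesssim\delta$, the gap \eqref{eq:gap} shows that $V_i$ lies within $O(\eps)$, in $\cV$, of the span of $\phi_1,\dots,\phi_N$. The matrix $\la MV_j,V_i\ra$ equals $\cM+O(\delta)$. Hence each $\phi_j$ with $j\le N$ is within $O(\eps)$ of some $Vc$ with $c=O(1)$. By \eqref{eq:Zhat}, the vectors $(0,M\phi_j)$, $(\phi_j,0)$ and $(0,MV_i)$ are within $O(\eps)$, in $X_1$, of the range of $Z$. Their pairings with $z$ are therefore $O(\eps\|z\|_{X_0})$. Up to factors $\pm\iu$, these pairings are $u_j$, $p_j$ and $\cM_{ii}c_i(u)+O(\eps\|u\|)$.
\end{proof}

\subsection{Conservation of the wave action}

\begin{lem}\label{lem:action}
There are uniformly bounded Hermitian quadratic forms $\cN_s$ on $X$, periodic in $s$, such that
\begin{itemize}
\item[(i)] $\cN_s(z)\simeq\|z\|_X^2$ whenever $\Pi(s)z=0$;
\item[(ii)] $\cN_s(U(s,0)z)=\cN_0(z)+\cO\|z\|_X^2$ for all $z\in X$.
\end{itemize}
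\end{lem}
\begin{proof}
For $\zeta=g+\iu\xi$ with $\xi\in\R$, let $R=(L(s)-\zeta)^{-1}$. The blocks of $L$ with $j\le N$ are bounded and have small eigenvalues. Those with $j>N$ are self-adjoint for the norm $(\lambda_j|u_j|^2+|p_j|^2)^{1/2}$. Thus \eqref{eq:gap} and \eqref{eq:norms} give
\[
\|R\|_{X_0\to X_1}\lesssim1,\qquad\|R\|_{X_\theta\to X_\theta}\lesssim(1+|\xi|)^{-1}.
\]
Define $R_0=R$ and $R_{j+1}=-\iu RR_j'$. Since $R'=-RL'R$, each $R_j$ and each of its $s$-derivatives is a finite linear combination of products
\[
R^{k_0}L^{(l_1)}R^{k_1}\cdots L^{(l_m)}R^{k_m},\qquad k_i\ge1,\quad\textstyle\sum_i k_i=m+j+1 .
\]
The operator $L^{(l)}R$ is uniformly bounded on $X_0$, and $RL^{(l)}$ on $X_1$. Using also $\p_\zeta R=R^2$ and interpolation, we obtain
\begin{equation}\label{eq:Rj}
\|\p_s^k\p_\zeta^lR_j\|_{X_\theta\to X_\theta}\lesssim(1+|\xi|)^{-j-l-1}.
\end{equation}

We next compute $LR_j-R_jL$. Treat $\eps$ as a formal variable, with $L$ held fixed. Put $\mathsf d=-\iu\eps\p_s$, $\mathsf P\Psi=(L-\zeta)\Psi-\mathsf d\Psi$ and $r=\sum_j\eps^jR_j$. Then $\mathsf Pr=I$, and differentiation gives $\mathsf P\p_\zeta^lr=l\p_\zeta^{l-1}r$ for $l\ge1$. Since $\mathsf P(\Psi f)=(\mathsf P\Psi)f-\Psi\,\mathsf df$, the following sum telescopes:
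\[
\mathsf P\sum_{l\ge0}\frac1{l!}(\p_\zeta^lr)\,\mathsf d^lf=f .
\]
Take $f=L-\zeta=\mathsf PI$. As $\mathsf P$ is injective on formal series, the sum equals $I$. Its coefficient of $\eps^j$, $j\ge1$, gives
\[
R_j(L-\zeta)=-\p_\zeta S_j,\qquad S_j=\sum_{l=1}^j\frac{(-\iu)^l}{l!}(\p_\zeta^{l-1}R_{j-l})L^{(l)} .
\]
Hence $LR_j-R_jL=-\iu R_{j-1}'+\p_\zeta S_j$, and $\|S_j\|_{X_1\to X_0}\lesssim(1+|\xi|)^{-1}$ by \eqref{eq:Rj}.

Let $r_P=\sum_{j\le P}\eps^jR_j$, and let $z(s)$ be a finite-energy solution. Then
\begin{equation}\label{eq:drz}
[r_Pz,z]'=[r_P'z,z]-\frac\iu\eps[(Lr_P-r_PL)z,z]=\eps^P[R_P'z,z]-\iu\sum_{j=1}^P\eps^{j-1}[\p_\zeta S_jz,z].
\end{equation}
Define
\[
\cN_s(z)=\Re\lim_{\Xi\to\infty}\frac1\pi\int_{-\Xi}^\Xi[r_Pz,z]\dd\xi .
\]
By \eqref{eq:Rj}, the terms with $j\ge1$ converge absolutely and contribute $O(\eps\|z\|_X^2)$. The truncated integrals of $R_0/\pi$ are uniformly bounded and converge blockwise to $\operatorname{sgn}(L-g)$. This operator equals $-I$ on the blocks $j\le N$ and $\lambda_j^{-1/2}L$ on the others. Therefore
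\[
\cN_s(z)=\sum_{j>N}\big(\lambda_j^{1/2}|u_j|^2+\lambda_j^{-1/2}|p_j|^2\big)-\iu\sum_{j\le N}(u_j\overline{p_j}-p_j\overline{u_j})+O(\eps\|z\|_X^2),
\]
and (i) follows from \eqref{eq:norms} and \eqref{eq:low}.

Finally, integrate \eqref{eq:drz} in $s$ and over $|\xi|\le\Xi$. The terms with $S_j$ are total derivatives in $\xi$ and vanish as $\Xi\to\infty$. By \eqref{eq:Rj} and \eqref{eq:Ubound}, the remaining term is $O(\eps^{P-2}\|z(0)\|_X^2)$. This proves (ii) on $X_1$, and hence on $X$ by density.
\end{proof}

\subsection{Decomposition of the monodromy operator}

Write $\Pi=\Pi(0)=\Pi(T)$ and $F=X\cap\ker\Pi$. By Lemma~\ref{lem:action}(i), $F$ is a Hilbert space for the norm $\cN_0^{1/2}$. Define
\[
\cJ:\C^{2N}\oplus F\to X,\qquad\cJ(y,f)=Z(0)y+f,\qquad\text{and}\qquad U_F=(1-\Pi)U|_F .
\]
We can now state the main result.

\begin{thm}\label{thm:main}
Let $n\ge0$, and choose $P$ large enough in terms of $n$. For all sufficiently small $\delta$ and all $\alpha$, the map $\cJ$ is an isomorphism with $\|\cJ\|\lesssim1$ and $\|\cJ^{-1}\|\lesssim\delta^{-1/2}$, and there is a unitary operator $\cU$ on $F$ such that
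\begin{equation}\label{eq:main}
\big\|\cJ^{-1}U\cJ-W_n\oplus\cU\big\|\lesssim\delta^{n+1}.
\end{equation}
The constants are independent of $\alpha$.
\end{thm}
\begin{proof}
The inverse of $\cJ$ is $z\mapsto(Z^\dagger(0)z,(1-\Pi)z)$, which gives the two bounds. By \eqref{eq:inter} and \eqref{eq:offdiag},
\[
\cJ^{-1}U\cJ=W_P\oplus U_F+\cO .
\]
For $f\in F$ we have $Uf=U_Ff+\cO\|f\|_X$. Lemma~\ref{lem:action} then gives $\cN_0(U_Ff)=(1+\cO)\cN_0(f)$, that is, $U_F^*U_F=I+\cO$. By \eqref{eq:offdiag}, the operator $(1-\Pi)U^{-1}|_F$ is a two-sided inverse of $U_F$ up to $\cO$. So $U_F$ is invertible, and its polar decomposition gives $U_F=\cU+\cO$ with $\cU$ unitary. It remains to note that $W_P=W_n+O(\delta^{n+1})$.
\end{proof}

\section{Subwavelength quasifrequencies}\label{sec:quasi}

From now on $\alpha$ is fixed, and $P$ is taken as large as needed.

\subsection{Approximation by the Hill system}

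The next theorem is the quantitative and corrected form of \cite[Theorem 4.2]{AH}. It includes $\alpha=0$.

\begin{thm}\label{thm:nec}
Consider a subwavelength family with multipliers $\mu$, normalized in $L^2((0,T)\times Y)$. For every $n$ there are vectors $y_0$ with $|y_0|\simeq1$ such that
\[
(W_n-\mu)y_0=O(\delta^{n+1}),\qquad u=Vc^0+o(1)\quad\text{in }L^2((0,T)\times Y),
\]
where $c^0$ solves \eqref{eq:hill} with Cauchy data $y_0$. In particular, if the Jordan blocks of $W_0$ have size at most $\ell$, then for some Floquet exponent $\nu_0$ of \eqref{eq:hill},
\[
\omega=\delta^{1/2}\nu_0+O(\delta^{1/2+1/\ell})\pmod\Omega .
\]
\end{thm}
\begin{proof}
Let $c=c(u)$. By \eqref{eq:LS1}, the harmonics $|k|\le k_\delta$ of $u-Vc$ have total $L^2$ norm $O(\delta(1+k_\delta)^2)=o(1)$. The remaining harmonics of $u$, and hence those of $Vc$, have norm $o(1)$ by assumption. Thus $u=Vc+o(1)$, and $\|c\|_{L^2(0,T)}\simeq1$.

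By \eqref{eq:obs}, $z(s)$ is bounded in $X_0$. Put $y(s)=Z^\dagger(s)z(s)$ and $y_0=y(0)$. Then $y(T)=\mu y_0$, and \eqref{eq:inter} and \eqref{eq:offdiag} give $y(s)=W_P(s)y_0+\cO$. This proves $(W_n-\mu)y_0=O(\delta^{n+1}|y_0|)+\cO$.

Applying \eqref{eq:low} to $(1-\Pi(s))z(s)$ and using Lemma~\ref{lem:slow}, we find $c=c^0+O(\eps+\delta|y_0|)$. For solutions of \eqref{eq:hill} we have $\|c^0\|_{L^2(0,T)}\simeq|y_0|$. Hence $|y_0|\simeq1$ and $u=Vc^0+o(1)$. The last claim follows by taking $n=0$, since $\|(W_0-\mu)^{-1}\|\lesssim\operatorname{dist}(\mu,\sigma(W_0))^{-\ell}$ for bounded $\mu$.
\end{proof}

\begin{rmk}\label{rmk:rho}
The densities $\rho_i$ do not occur in \eqref{eq:hill}. They first appear at order $\delta$, in \eqref{eq:hill1}. In the unknowns $\rho_ic_i$, the system of \cite[Theorem 4.2]{AH} is \eqref{eq:hill} with $C^\alpha_{ij}$ replaced by $\rho_iC^\alpha_{ij}/\rho_j$. The extra factor arises there because a convolution with the Fourier coefficients of $1/\rho_i$ is identified, on $\p D_j$, with the constants belonging to $1/\rho_j$.

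The two systems agree when all $\rho_i$ coincide, but not in general. Take $N=2$, $\kappa_1=\kappa_2=\rho_2=1$ and $1/\rho_1=1+\eta\cos\Omega_0s$. Choose $\alpha\neq0$ with $C^\alpha_{12}\ne0$. Any small $\alpha$ will do, since $C^0_{12}=-C^0_{11}<0$. The time average of the modified matrix has determinant $C^\alpha_{11}C^\alpha_{22}-|C^\alpha_{12}|^2(1-\eta^2)^{-1/2}$, which is negative for $\eta$ close to $1$. As $T\to0$, the monodromy matrix equals $I+T\bar A+O(T^2)$, where $\bar A$ is the averaged first-order matrix, and $\bar A$ has a positive eigenvalue. So for large $\Omega_0$ the modified system has a multiplier off the unit circle. On the other hand, \eqref{eq:hill} has constant coefficients and $C^\alpha\ge0$, so its multipliers are unimodular. By Theorem~\ref{thm:nec}, no subwavelength family corresponds to the predicted instability.
\end{rmk}

\subsection{Complex quasifrequencies}

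To obtain regular Bloch solutions, we need to control the growth of the energy on $\ker\Pi$. Let $\beta_i=\frac12(\log(\kappa_i/\rho_i))'$ be the logarithmic derivative of the wave speed in $D_i$, and put
\[
\Theta=\max_\pm\ \frac12\int_0^T\max\{0,\pm\beta_1,\dots,\pm\beta_N\}\dd s,\qquad F_\theta=X_\theta\cap\ker\Pi .
\]

\begin{lem}\label{lem:growth}
For $1/2\le\theta\le1$ and all integers $l\ge0$, we have $\|U_F^{\pm l}\|_{F_\theta\to F_\theta}\lesssim\big(e^{(2\theta-1)\Theta}+O(\eps)\big)^l$.
\end{lem}
\begin{proof}
The case $\theta=1/2$ was shown in the proof of Theorem~\ref{thm:main}. The spaces $F_\theta$ are uniformly complemented, so by interpolation it suffices to treat $\theta=1$.

By \eqref{eq:low}, $\cE\simeq\|\cdot\|^2_{X_1}$ on $X_1\cap\ker\Pi(s)$. Let $z$ be a solution with $z(0)\in F_1$. By \eqref{eq:offdiag} and the bound on $\cE$, we have $\|z(s)\|_{X_1}^2\lesssim\cE(z(0))$. Let $\mathrm{kin}_i$ and $\mathrm{pot}_i$ be the contributions of $D_i$ to $\la M^{-1}p,p\ra$ and $\la Ku,u\ra$. With $\gamma_i=\frac12(\log(\kappa_i\rho_i))'$, the identity \eqref{eq:energy} becomes
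\[
\cE'=\sum_i\beta_i(\mathrm{kin}_i+\mathrm{pot}_i)+\gamma_i(\mathrm{kin}_i-\mathrm{pot}_i).
\]
Let $I_iu$ be an extension of $u|_{D_i}$ to a small neighbourhood of $D_i$, vanishing outside it, such that $I_i$ is bounded in both $L^2$ and $H^1$. Then
\[
\eps\Re\la p,I_iu\ra'=\Re\big(\la p,I_iM^{-1}p\ra-\la Ku,I_iu\ra\big)=\mathrm{kin}_i-\mathrm{pot}_i+O(\eps\|z\|_{X_1}^2).
\]
Indeed, each integral over $E$ carries the weight $\delta$. In it, the extended factor is $O(\|z\|_{X_1})$ in $L^2(E)$ and the other factor is $O(\eps^{-1}\|z\|_{X_1})$.

It follows that $\cE-\eps\sum_i\gamma_i\Re\la p,I_iu\ra$ has derivative $\sum_i\beta_i(\mathrm{kin}_i+\mathrm{pot}_i)+O(\eps\cE(z(0)))$. Gronwall's inequality gives $\cE(z(\pm T))\le(e^{2\Theta}+O(\eps))\cE(z(0))$. By \eqref{eq:offdiag}, $U_F^{\pm1}=U^{\pm1}+\cO$ on $F_1$. Iterating in the norm $\cE^{1/2}$ proves the claim.
\end{proof}

\begin{thm}\label{thm:exist}
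Let $\mu_0=e^{\iu\nu_0T}$ be an eigenvalue of $W_0$ with $|\mu_0|\ne1$, with algebraic multiplicity $m$ and largest Jordan block of size $\ell$. Let $B$ be a small closed disc centred at $\mu_0$. For all sufficiently small $\delta$, the following hold.
\begin{itemize}
\item[(i)] The spectrum of $U:X\to X$ in $B$ consists of eigenvalues of total algebraic multiplicity $m$. Their quasifrequencies satisfy $\omega=\delta^{1/2}\nu_0+O(\delta^{1/2+1/\ell})$ modulo $\Omega$.
\item[(ii)] Fix $\theta\in(1/2,1]$ with $(2\theta-1)\Theta<\big|\log|\mu_0|\big|$. Then the eigenvectors belong to $X_\theta$. In particular, they have finite energy if $\Theta<\big|\log|\mu_0|\big|$.
\item[(iii)] After normalization, each corresponding Bloch solution equals $Vc^0+O(\delta)$ in $C([0,T];L^2(Y))$, where $c^0$ solves \eqref{eq:hill} with Cauchy data of norm $1$. Moreover,
\[
\sum_{|k|>k_0}\|\hat u_k\|_{L^2(Y)}\lesssim k_0^{1/2-\theta},\qquad k_0\ge1,
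\]
so these solutions are subwavelength.
\item[(iv)] Suppose $m=1$. For every $n$, the multiplier differs by $O(\delta^{n+1})$ from the eigenvalue of $W_n$ in $B$. Hence there is a complete asymptotic expansion $\omega\sim\delta^{1/2}(\nu_0+\delta\nu_1+\delta^2\nu_2+\cdots)$. The Bloch solution can be chosen continuous in $\delta$.
\end{itemize}
\end{thm}
\begin{proof}
We take $B$ disjoint from the unit circle and from the other eigenvalues of $W_0$. In $B$, the resolvent of $W_0\oplus\cU$ is $O(|\mu-\mu_0|^{-\ell})$. By \eqref{eq:main} and a Neumann series, the spectrum of $U$ in $B$ lies within $O(\delta^{1/\ell})$ of $\mu_0$. The Riesz projections of $\cJ^{-1}U\cJ$ and $W_0\oplus\cU$ for $B$ differ by $O(\delta)$, so they have the same rank. This proves (i). When $m=1$, the same argument with $W_n$ proves the first claim in (iv). The expansion follows because a simple eigenvalue of $W_n$ is analytic in $\delta$.

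Let $z=Z(0)y+f$ be an eigenvector, with $f\in F$. Then
\[
(\mu-U_F)f=f_0,\qquad f_0=(1-\Pi)UZ(0)y=\cO|y|\quad\text{in }X_1 .
\]
So $f=\sum_{l\ge0}\mu^{-l-1}U_F^lf_0$ if $|\mu_0|>1$, and $f=-\sum_{l\ge0}\mu^lU_F^{-l-1}f_0$ if $|\mu_0|<1$. By Lemma~\ref{lem:growth}, the series converges in $X_\theta$ and $\|f\|_{X_\theta}=\cO|y|$. This proves (ii) and shows that $y\ne0$. We normalize by $|y|=1$.

Let $I$ be a bounded interval. The map from the data to $u$ sends $X_0$ to $L^2(I;L^2(Y))$ and $X_1$ to $H^1(I;L^2(Y))$, with norms $O(\eps^{-3})$. By interpolation, $f$ contributes $\cO$ to $u$ in $H^\theta(I;L^2(Y))$. The error in \eqref{eq:inter} contributes $\cO$ in $H^1(I;L^2(Y))$, since $u'=\eps^{-1}M^{-1}p$ holds for the exact and the approximate solution. Hence $u=Vc^0+O(\delta)$ in $H^\theta(I;L^2(Y))$. Since $\theta>1/2$, the Sobolev embedding and the Cauchy--Schwarz inequality give (iii).

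It remains to prove continuity. If we regard $p$ as the functional $\la p,\cdot\ra$, the spaces $X_\theta$ do not depend on $\delta>0$, up to locally uniformly equivalent norms. By the energy bounds and uniqueness, $U$ depends continuously on $\delta$ in the weak operator topology. Let $\delta_j\to\delta>0$. The normalized eigenvectors are bounded in $X_\theta$, and hence precompact in $X$. Every limit is an eigenvector at $\delta$ with eigenvalue in $B$. For $m=1$ there is only one such eigenline, so it depends continuously on $\delta$.
\end{proof}

\begin{rmk}
If $W_0$ has no eigenvalue on the unit circle, Theorems~\ref{thm:nec} and~\ref{thm:exist} give exactly $2N$ subwavelength quasifrequencies of finite action, counted with multiplicity, and all of them are complex. Thus the $k$-gaps of the Hill system are $k$-gaps of the wave equation. If $\rho_i=\kappa_i$ for all $i$, then $\Theta=0$ and these solutions have finite energy. Every system \eqref{eq:hill} is realized by such a choice.
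\end{rmk}

\begin{rmk}
The error $O(\delta^{3/2})$ for simple quasifrequencies is optimal. Let $N=1$ and $\alpha\ne0$, and let $c_\pm$ be Floquet solutions of \eqref{eq:hill} with multipliers $\mu_0^{\pm1}$. By \eqref{eq:hill1} and first-order perturbation theory, $\nu_1$ is an affine function of $\rho_1$ whose linear part is a nonzero multiple of $Q^1\int_0^T\rho_1c_+c_-\dd s$. If $Q^1$ vanished, then $a_E(V_1,\varphi)=0$ for all $\varphi\in H_D$. Choosing $\varphi$ equal to $V_1$ on $E$ would give $C^\alpha=0$, which is false for $\alpha\neq0$. Since $c_+c_-\not\equiv0$, we have $\nu_1\ne0$ for a suitable $\rho_1$.
\end{rmk}

\subsection{Real quasifrequencies}

When the Hill system is stable, its corrected versions describe the waves over very long times.

\begin{prop}\label{prop:stable}
Suppose that the eigenvalues of $W_0$ are simple and unimodular, and let $n\ge0$. Then the spectrum of $U:X\to X$ lies within $O(\delta^{n+1})$ of the unit circle, and
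\[
\|U^lZ(0)y-Z(0)W_n^ly\|_X\lesssim l\,\delta^{n+1}|y|,\qquad0\le l\le\delta^{-n-1}.
\]
\end{prop}
\begin{proof}
The matrix $W_0$ preserves the nondegenerate form $\Gamma(0)$. Its eigenvectors are therefore mutually $\Gamma(0)$-orthogonal, and none of them is a null vector. Let $y$ be a unit eigenvector of $W_P$ with eigenvalue $\mu$. Then \eqref{eq:gram} gives $|[Z(0)y,Z(0)y]|\simeq\eps$. Conservation of $[\cdot,\cdot]$ and \eqref{eq:inter} imply $|\mu|=1+\cO$.

Consequently, $W_n$ is within $O(\delta^{n+1})$ of a matrix that is unitary for a uniformly equivalent norm. By \eqref{eq:main}, the same is true of the operator $\cJ^{-1}U\cJ$. This locates the spectrum and bounds the first $\delta^{-n-1}$ powers of both. A telescoping sum gives the estimate.
\end{proof}

\section{A sinusoidal modulation without subwavelength Bloch waves}\label{sec:counter}

We now show that the approximate solutions of Proposition~\ref{prop:stable} need not be close to exact Bloch solutions. The idea is to tune $\delta$ so that $n$ multiples of $\Omega$ take the subwavelength frequency to the lowest frequency of the exterior domain.

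\subsection{The static structure}

Let $d\in\{2,3\}$, $Y=(-\frac12,\frac12)^d$, $N=1$ and $v_0=1$, and let $D$ be a ball centred at $0$. Let $\sigma_1\le\sigma_2\le\cdots$ be the eigenvalues of $-\Delta$ on $H_E$, and let $\psi$ be a normalized first eigenfunction. For $\alpha=0$ we have $\psi>0$, $V_1=1$ and $\sigma_2\ge4\pi^2$, while $\sigma_1\to0$ as the radius tends to $0$. We can therefore fix a small radius and a small $\alpha\ne0$ such that
\[
\sigma_2>1000\,\sigma_1,\qquad\int_E\psi\overline{V_1}\ne0 .
\]
Put $\nu_*=v_\rr(C^\alpha/|D|)^{1/2}$.

In this section, $(\lambda_j,\phi_j)$ are the eigenpairs of the static problem $\kappa_1=\rho_1=1$. The symbols $\la\cdot,\cdot\ra$ and $\|\cdot\|$ now refer to the static form $b_s+\delta b_E$, for which the $\phi_j$ are orthonormal. Let $e_j=\phi_j|_D$, and let $e_0$ be the positive constant function on $D$ of norm $1$. Define the cone
\[
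\mathcal K=\big\{f\in L^2(D):\ \|f-\la f,e_0\ra e_0\|\le\tfrac12|\la f,e_0\ra|\big\}.
\]

\begin{lem}\label{lem:static}
If $v_\rr$ is fixed large enough, then, as $\delta\to0$ and for a suitable phase of $\phi_1$,
\begin{gather*}
\lambda_1=\delta\nu_*^2(1+O(\eps)),\qquad\lambda_2=\sigma_1+O(\eps),\qquad\lambda_3\ge500\lambda_2,\\
e_1=e_0+O(\eps),\qquad e_2\in\mathcal K,\qquad\|e_2\|\simeq\eps .
\end{gather*}
\end{lem}
\begin{proof}
Write $u=V_1c+w+h/\eps$ with $(c,w,h)\in\C\oplus H_D\oplus H_E$. On this fixed space, the stiffness and mass forms are
\begin{gather*}
\|\nabla w\|_{L^2(D)}^2+\|\nabla h\|_{L^2(E)}^2+\eps^2\|\nabla(V_1c+w)\|^2_{L^2(E)},\\
v_\rr^{-2}\big(|D||c|^2+\|w\|^2_{L^2(D)}\big)+\|h+\eps(V_1c+w)\|^2_{L^2(E)} .
\end{gather*}
They are polynomials in $\eps$, their sum is coercive at $\eps=0$, and the mass form is compact. At $\eps=0$ the eigenvalues are $0$, the $\sigma_j$, and $v_\rr^2$ times the nonzero Neumann eigenvalues of $D$. For large $v_\rr$ the first three are $0,\sigma_1,\sigma_2$. Regular perturbation theory gives the claims on $\lambda_2$ and $\lambda_3$. It also shows that $\phi_1$ and $\phi_2$ have coordinates $(v_\rr|D|^{-1/2},0,0)+O(\eps)$ and $(0,0,\psi)+O(\eps)$.

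Testing the equation for $\phi_1$ with $V_1$ gives the expansion of $\lambda_1$. Testing the equation for $\phi_2$ with $V_1$ gives
\[
c=-\eps v_\rr^2|D|^{-1}\int_E\psi\overline{V_1}+O(\eps^2).
\]
Testing it with $w$ gives
\[
\|\nabla w\|_{L^2(D)}^2-\lambda_2v_\rr^{-2}\|w\|_{L^2(D)}^2\le\eps\lambda_2\|w\|_{L^2(E)}+O(\eps^2)\|w\|_{H^1(Y)} .
\]
By Poincar\'e's inequality, $\|w\|_{L^2(D)}\le C_0\eps$ for small $\eps$, with $C_0$ independent of large $v_\rr$. The constant part of $e_2=c+w$ therefore dominates when $v_\rr$ is large.
\end{proof}

The conjugation $u(x)\mapsto\overline{u(-x)}$ preserves $H^1_\alpha$, $D$ and the static problem. We choose the simple eigenfunctions $\phi_1$ and $\phi_2$ invariant under it.

\subsection{Resonance with the first exterior mode}

With $v_\rr$ as in Lemma~\ref{lem:static}, consider the modulation
\begin{equation}\label{eq:sin}
\rho_1=1,\qquad\frac1{\kappa_1(s)}=1+2\eta\cos\Omega_0s,\qquad\Omega_0=4\nu_*,
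\end{equation}
where $\eta>0$ is small and independent of $\delta$. At $\eta=0$ the multipliers of \eqref{eq:hill} are $\pm\iu$. The equation is real and $\det W_0=1$. Hence, for small $\eta$, it has two simple real exponents $\pm\nu_0$, with $\nu_0$ close to $\Omega_0/4$. The corresponding Floquet solutions have nonzero zeroth Fourier coefficient, by continuity in $\eta$.

\begin{thm}\label{thm:counter}
For every sufficiently small $\eta>0$ there is a sequence $\delta_n\simeq n^{-2}$ such that, for the modulation \eqref{eq:sin}, no subsequence of $(\delta_n)$ carries a subwavelength family of Bloch solutions. In particular, there is no subwavelength quasifrequency in the sense of \cite[Definition 2.1]{AH}.
\end{thm}
\begin{proof}
\emph{Step 1: reduction to two equations.} Let $n$ be large. We consider values of $\eps$ and $\omega$ for which
\[
\lambda_2^{1/2}=\Omega(n+\tfrac14+\vartheta),\quad|\vartheta|\le\tfrac1{32},\qquad\omega=\Omega(\tfrac14+\zeta),\quad\zeta\in\C,\ |\zeta|\le\tfrac1{16}.
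\]
Then $\eps\simeq1/n$. Take a Bloch solution with quasifrequency $\omega$, normalized in $L^2((0,T)\times Y)$. Put $\tau_k=\omega+k\Omega$, $x_{k,j}=\tau_k\la\hat u_k,\phi_j\ra$ and $\xi_k=\tau_k\hat u_k|_D=\sum_jx_{k,j}e_j$. Equation \eqref{eq:weak} becomes
\begin{equation}\label{eq:tri}
(\lambda_j/\tau_k^2-1)x_{k,j}=\eta\la\xi_{k+1}+\xi_{k-1},e_j\ra .
\end{equation}
For $|k|\le3n$, define on $L^2(D)$ the operator
\[
G_k=\sum_j\frac{\tau_k^2}{\lambda_j-\tau_k^2}\la\cdot,e_j\ra e_j,
\]
where the two resonant terms $(k,j)=(0,1)$ and $(n,2)$ are omitted. We estimate the others by Lemma~\ref{lem:static}.
\begin{itemize}
\item For $j=1$ and $k\ne0$, we have $|\lambda_1/\tau_k^2|\le1/7$. The coefficient $t_k=\tau_k^2/(\lambda_1-\tau_k^2)$ thus satisfies $7/8\le|t_k|\le7/6$.
\item For $j=2$ and $k\ne n$, we have $|\tau_k\pm\lambda_2^{1/2}|\ge\Omega/4$. The term has norm $O(n\|e_2\|^2)=O(\eps)$.
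\item Since $|\tau_k|^2\le10\lambda_2$ and the $\phi_j$ are orthonormal, the sum over $j\ge3$ has norm at most $1/49$.
\end{itemize}
With $t_0=0$, we conclude that for large $n$
\begin{equation}\label{eq:Gk}
\|G_k-t_k\la\cdot,e_0\ra e_0\|\le\tfrac1{20},\qquad\|G_k\|\le2 .
\end{equation}

Now work in $\ell^2(\{|k|\le3n\};L^2(D))$. Let $G=\operatorname{diag}(G_k)$, and let $(J\xi)_k=\xi_{k+1}+\xi_{k-1}$, with terms outside the window dropped. Let $\beta$ have the entries $\xi_{\pm(3n+1)}$ at $k=\pm3n$ and vanish elsewhere, so that $\|\beta\|\lesssim1$. Let $\mathbf a$ be $e_1$ placed at $k=0$, and $\mathbf b$ be $e_2$ placed at $k=n$. Write $x_a=x_{0,1}$ and $x_b=x_{n,2}$. The non-resonant equations in \eqref{eq:tri} give
\[
\xi=x_a\mathbf a+x_b\mathbf b+\eta G(J\xi+\beta).
\]
Since $\|\eta GJ\|\le4\eta$, we can solve for $\xi$. Put $H=\eta J(1-\eta GJ)^{-1}$. The two resonant equations become
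\begin{equation}\label{eq:two}
F_ax_a-\gamma x_b=r_a,\qquad F_bx_b-\gamma x_a=r_b,
\end{equation}
where $r_a=\eta\la HG\beta,\mathbf a\ra$, $r_b=\eta\la HG\beta,\mathbf b\ra$ and
\[
F_a=\frac{\lambda_1}{\tau_0^2}-1-\la H\mathbf a,\mathbf a\ra,\qquad F_b=\frac{\lambda_2}{\tau_n^2}-1-\la H\mathbf b,\mathbf b\ra,\qquad\gamma=\la H\mathbf a,\mathbf b\ra=\la H\mathbf b,\mathbf a\ra .
\]
The last equality holds because $G$ and $J$, and hence $H$, are symmetric for the bilinear form induced by the conjugation, while $\mathbf a$ and $\mathbf b$ are invariant. In the Neumann series for $H$, at least $2n$ factors $J$ are needed to pass from $k=\pm3n$ to $k=0$ or $k=n$. Therefore
\begin{equation}\label{eq:rab}
|r_a|+|r_b|\lesssim(4\eta)^{2n}.
\end{equation}

\emph{Step 2: a lower bound for the coupling.} Let $f=(1-\eta GJ)^{-1}\mathbf a$, so that $\gamma=\eta\la f_{n-1}+f_{n+1},e_2\ra$. For $1\le k\le3n$ we have $f_k=\eta G_k(f_{k+1}+f_{k-1})$, with $f_{3n+1}=0$. Downward induction gives
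\[
f_k=\eta\widetilde G_kf_{k-1},\qquad\widetilde G_k=(1-\eta^2G_k\widetilde G_{k+1})^{-1}G_k,\qquad\widetilde G_{3n+1}=0 .
\]
For small $\eta$, it also follows from \eqref{eq:Gk} that $\|\widetilde G_k\|\le3$ and $\|\widetilde G_k-t_k\la\cdot,e_0\ra e_0\|\le1/10$.

Any $\varphi\in\mathcal K$ satisfies $\|\varphi\|\le\frac98|\la\varphi,e_0\ra|$. Since $|t_k|\ge7/8$, we obtain
\[
\widetilde G_k\varphi\in\mathcal K,\qquad|\la\widetilde G_k\varphi,e_0\ra|\ge\tfrac34|\la\varphi,e_0\ra| .
\]
As $f_0=e_0+O(\eta+\eps)$ lies in $\mathcal K$, so does $f_{n-1}$, and $\|f_{n-1}\|\ge\frac12(3\eta/4)^{n-1}$. Any two elements of $\mathcal K$ satisfy $|\la\varphi,\tilde\varphi\ra|\ge\frac35\|\varphi\|\|\tilde\varphi\|$, and $\|f_{n+1}\|\le9\eta^2\|f_{n-1}\|$. Using $e_2\in\mathcal K$ and $\|e_2\|\simeq\eps$, we get
\begin{equation}\label{eq:gamma}
|\gamma|\gtrsim\eps(\eta/2)^n .
\end{equation}

\emph{Step 3: the choice of $\delta_n$.} The functions $F_a$ and $F_b$ are analytic in $\zeta$, real for real $\zeta$, and continuous in $\eps$. On $|\zeta|\le1/16$,
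\[
F_a=(1+4\zeta)^{-2}-1+O(\eta+\eps),\qquad nF_b=2(\vartheta-\zeta)+O(\eps).
\]
By Rouch\'e's theorem each has exactly one zero in this disc. These zeros $\zeta_a,\zeta_b$ are real and continuous in $\eps$, with $|\zeta_a|\le1/64$ for small $\eta$, and $\zeta_b=\vartheta+O(\eps)$. The maximum principle shows that
\[
F_a=(\zeta-\zeta_a)h_a,\qquad F_b=(\zeta-\zeta_b)h_b/n,\qquad|h_a|\simeq|h_b|\simeq1 .
\]
The ratio $\lambda_2^{1/2}/\Omega$ is continuous in $\eps$ and tends to infinity as $\eps\to0$. For each large $n$ there is thus an interval of $\eps$ on which $\vartheta$ passes from $-1/32$ to $1/32$. On it, $\zeta_b-\zeta_a$ changes sign. Choose $\eps_n$ with $\zeta_a=\zeta_b$, and set $\delta_n=\eps_n^2$.

\emph{Step 4: conclusion.} Let $\delta=\delta_n$. Multiply the first equation in \eqref{eq:two} by $h_bx_b/n$ and the second by $h_ax_a$, and subtract. The terms containing $\zeta-\zeta_a$ cancel, leaving
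\[
\gamma\big(h_ax_a^2-h_bx_b^2/n\big)=r_ah_bx_b/n-r_bh_ax_a .
\]
We have $|x_a|\lesssim1$. Also $|x_b|\lesssim\eps$, because $\|e_2\|\lesssim\eps$ and $\delta\|\phi_2\|_{L^2(E)}\le\eps$. For $\eta<1/64$, \eqref{eq:rab} and \eqref{eq:gamma} now give
\[
|x_a|^2\lesssim\eps^3+\eps^{-1}(32\eta)^n\lesssim\eps^3 .
\]
Since $|\tau_0|\simeq\eps$, every normalized Bloch solution with $|\zeta|\le1/16$ satisfies
\begin{equation}\label{eq:final}
|\la\hat u_0,\phi_1\ra|\lesssim\eps^{1/2}.
\end{equation}

Suppose that a subwavelength family existed along a subsequence of $(\delta_n)$. By Theorem~\ref{thm:nec}, along a further subsequence $\nu\to\pm\nu_0$ and $u\to V_1c^0$ in $L^2$, where $c^0$ is a nonzero Floquet solution of \eqref{eq:hill}. The modulation is even, so after reversing time we may take the plus sign. Then $|\zeta|\le1/16$ eventually. Moreover, $\hat u_0$ converges in $L^2(Y)$ to a nonzero multiple of $V_1$. By Lemma~\ref{lem:static}, $\la\hat u_0,\phi_1\ra$ has a nonzero limit, which contradicts \eqref{eq:final}.
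\end{proof}

\section{Concluding remarks}

Up to any power of the contrast, the period map of a time-modulated resonator crystal consists of a finite Hill system and a unitary part. This settles the status of the capacitance matrix approximation in the regime $\Omega\simeq\delta^{1/2}$. Its complex quasifrequencies belong to exact Bloch waves. Its simple real quasifrequencies, in the stable case, belong to long-lived approximate waves, and this cannot in general be improved to exact existence.

Some questions remain open. We have proved that the growing Bloch waves have finite energy only when $\Theta<\big|\log|\mu_0|\big|$; otherwise we obtain only $X_\theta$ for some $\theta>1/2$. Theorem~\ref{thm:counter} does not decide whether real subwavelength quasifrequencies exist for most values of $\delta$. Finally, we have used modulations that are smooth and independent of $\delta$. The proofs do not cover jumps in time, or a number of harmonics growing with $1/\delta$ as permitted in \cite{AH}.

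\end{document}
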